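\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Lz}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
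\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\Ls}{\mathbb{L}^{\mathrm{sep}}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Frob}{\mathrm{Frob}}

\begin{document}

\title[Correspondences from dynamics]{Reconstructing correspondences of global fields from dynamics in the abelianized Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Class field theory attaches a dynamical system to each global field, and conjugate systems are known to come from isomorphic fields. We treat maps of these systems that need not be invertible, answering the question of Cornelissen, Li, Marcolli and Smit about a Hom-form of their theorem. For number fields, every dominant semiconjugacy is, up to translation, given by a unique effective correspondence. For any two function fields of the same characteristic this is false, and the correspondences account for exactly the H\"older continuous maps. For all global fields, we characterize the maps that come from field embeddings.
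\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a global field. The reciprocity map glues the abelianized Galois group $\Gab_\K$ to the integral adeles $\hO_\K$ along the idelic units. The result is a compact monoid $X_\K$, on which the monoid $I_\K$ of integral ideals acts. Cornelissen, Li, Marcolli and Smit \cite[Theorem 3.1]{CLMS} showed that four relations between two such systems coincide: orbit equivalence, conjugacy, isomorphism of topological monoids respecting the ideals, and isomorphism of reciprocity maps. By their joint work with de Smit \cite{CdSLMS}, these hold precisely when the fields are isomorphic. The introduction of \cite{CLMS} asks for a Hom-form of this result, matching field homomorphisms with maps of dynamical systems.

Theorem \ref{THM} below provides one. Both extension of ideals and the norm give maps of dynamical systems, and such maps can be composed and multiplied. In this way every effective correspondence between $\K$ and a second global field $\Lz$ gives a map $X_\K\to X_\Lz$. The strongest Hom-form one can hope for says that, apart from translations and degenerate maps, there are no others. We decide this for every pair of global fields.
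\begin{itemize}
\item It is true for number fields. Even a continuous map that only sends orbits into orbits is given by a correspondence on the set of points with dense orbit. It is also true for fields of different characteristics.
\item It is false for every pair of function fields of the same characteristic: there are $2^{\aleph_0}$ further maps. The correspondences are exactly the maps that satisfy a H\"older condition.
\item For all global fields, the nontrivial maps that keep coprime ideals coprime are the powers of field embeddings. No H\"older condition is needed here.
\end{itemize}

\medskip

The term ``Hom-form'' comes from anabelian geometry, where it is the assertion that open homomorphisms of absolute Galois groups arise from field embeddings. For number fields this is a conjecture of Uchida, of which a proof was recently announced in \cite{OAI}. For function fields, Sa\"{\i}di and Tamagawa \cite{ST} proved it under conditions on decomposition and inertia groups. In the abelian setting of this paper the two kinds of global field behave differently. The reason is that the group of principal units of a local field has finite rank in characteristic zero, and infinite rank in positive characteristic.

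\medskip

We turn to related work. For number fields, the isomorphism theorem has been strengthened in several ways. Kubota and Takeishi \cite{KT} recover the dynamical system from its $C^*$-algebra. Zheng \cite{Zheng} reconstructs the field functorially from its $L$-series, also with ramification restricted to a set of density one. These results concern isomorphisms. That embeddings of number fields induce maps of the systems is part of the functoriality studied in \cite{LNT}. The closest earlier converse is due to Smit \cite{Smit}. For a large prime $\ell$, he matches embeddings of number fields with those homomorphisms between groups of $\ell$-torsion characters that satisfy a divisibility condition on the Euler factors at every rational prime. Khare \cite{Khare}, and B\"ockle \cite{Boeckle} for arbitrary global fields, proved that strictly compatible abelian systems of Galois representations come from Hecke characters. In these three works, a relation between the primes of the two fields involved is part of the hypothesis. Here none is given, and its existence has to be proved or, for function fields, refuted.

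For number fields we obtain this relation from the theorem of Waldschmidt and Henniart on rational $\ell$-adic characters \cite{Wald,Henniart}, and continue with a density argument modelled on one in \cite{Smit}. Our two arguments about H\"older continuity are multiplicative analogues of Hall's results on pseudo-polynomials \cite{Hall}, and one of them ends with a theorem of Djament, Touz\'e and Vespa \cite{DTV}. The recovery of addition from collinearity follows Bogomolov and Tschinkel \cite{BT}. One case is left open: for function fields, we treat maps that merely send orbits into orbits only when they are bijective.

\section{Preliminaries}

By a \emph{prime} of a global field $\K$ we mean a non-archimedean place. A prime $\fp$ has a valuation $v_\fp$, a completion $\K_\fp\supset\cO_\fp$, a residue field $k(\fp)$ and a norm $N\fp=\#k(\fp)$. The free commutative monoid on the primes is $I_\K$. We call its elements \emph{ideals} and the elements of its group of fractions \emph{divisors}, and write both multiplicatively. If $\K$ is a function field, degrees are taken over its constant field $k_\K$. ``Almost all'' means all but finitely many.

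Let $\hO_\K=\prod_\fp\cO_\fp$, let $J_\K$ be the group of finite ideles, and let $(a)$ be the divisor of $a\in J_\K$. We view $\K_\fp^*$ inside $J_\K$, and $\cO_\fp$ inside $\hO_\K$, by putting $1$ in the other components. The reciprocity map $\rec\colon J_\K\to\Gab_\K$ sends uniformizers to arithmetic Frobenius elements. Let $\K^+$ be the group of totally positive elements of $\K^*$, so that $\K^+=\K^*$ for a function field. We use three classical facts.
\begin{itemize}
\item[(A)] A continuous homomorphism from $J_\K$ to a profinite group that is trivial on $\K^+$ factors uniquely through $\rec$. The kernel of $\rec$ is $\K^+\overline E$, where $\overline E$ is the closure of $E=\K^+\cap\hO_\K^*$. It equals $\K^+$ if $\K$ is $\Q$ or a function field \cite{AT}.
\item[(B)] An element of $\K$ that is a $2n$-th power in almost all $\K_\fp$ is an $n$-th power in $\K$. For a function field it suffices that it be an $n$-th power in almost all $\K_\fp$ \cite[Chapters IX and X]{AT}.
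\item[(C)] Let $\K$ be a function field with $\#k_\K=q$, and fix $\ff\in I_\K$. Every ray class modulo $\ff$ of degree $n$ contains $q^n/(hn)+O(q^{n/2})$ primes, where $h$ is the number of ray classes of degree zero. This follows from Weil's theorem on $L$-series; see \cite[Chapter 9]{Rosen}.
\end{itemize}

\begin{lemma}\label{inj}
If $S$ is a finite set of primes, then $\rec$ is injective on $\prod_{\fp\in S}\K_\fp^*$.
\end{lemma}
\begin{proof}
Let $a$ be in the kernel and $n\ge1$. As $E$ is finitely generated, $\overline E=E\,\overline E^{\,2n}$. Thus $a=yb^{2n}$ with $y\in\K^*$ and $b\in J_\K$. Outside $S$ the element $y$ is a local $2n$-th power, so it is an $n$-th power by (B). Hence every component of $a$ is an $n$-th power for all $n$, and $a=1$.
\end{proof}

The monoid $X_\K$ is the quotient of $\Gab_\K\times\hO_\K$ by the group of pairs $(\rec(u)^{-1},u)$ with $u\in\hO_\K^*$. We write $[\alpha,\eta]$ for its elements and $e$ for the identity of $\Gab_\K$. An ideal $(a)$, with $a\in J_\K\cap\hO_\K$, is identified with $[\rec(a)^{-1},a]$ and acts by multiplication. The space $X_\K$ is compact Hausdorff and $I_\K$ is dense in it \cite[Proposition 2.2, Lemma 4.1]{CLMS}. Each $v_\fp$ extends to a continuous homomorphism $X_\K\to\Z_{\ge0}\cup\{\infty\}$, namely $[\alpha,\eta]\mapsto v_\fp(\eta_\fp)$. We identify $\alpha\in\Gab_\K$ with $[\alpha,1]$. Then $\Gab_\K$ is the group of units of $X_\K$. It is also the set where all valuations vanish, and the set of points with dense orbit.

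\begin{definition}
A continuous map $\Phi\colon X_\K\to X_\Lz$ is
\begin{itemize}
\item an \emph{orbit map} if $\Phi(I_\K\, x)\subseteq I_\Lz\,\Phi(x)$ for all $x$;
\item a \emph{semiconjugacy} if there is a monoid homomorphism $\varphi\colon I_\K\to I_\Lz$ such that $\Phi(\fm x)=\varphi(\fm)\Phi(x)$ for all $\fm$ and $x$;
\item \emph{dominant} if its image lies in no proper closed $I_\Lz$-invariant subset;
\item a \emph{morphism} if it is a monoid homomorphism with $\Phi(I_\K)\subseteq I_\Lz$.
\end{itemize}
The morphisms form a monoid $\Mor(\K,\Lz)$ under pointwise multiplication. Its identity, the constant map $1$, is called \emph{trivial}. The restrictions of a morphism to $I_\K$ and $\Gab_\K$ are denoted by $\varphi$ and $\psi$, and $\varphi$ is extended to divisors. We say that $\Phi$ \emph{preserves norms} or \emph{preserves coprimality} if $\varphi$ does.
\end{definition}

\begin{definition}
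For $\fm\in I_\K$, write $x\equiv x'\bmod\fm$ if there are representatives $x=[\alpha,\eta]$ and $x'=[\alpha,\eta']$ with $\eta\equiv\eta'\bmod\fm$. A morphism $\Phi$ is \emph{H\"older} if there is a constant $c$ with the following property: for each $\fn\in I_\Lz$ there is $\fm\in I_\K$ with $N\fm\le(N\fn)^c$ such that $x\equiv x'\bmod\fm$ implies $\Phi(x)\equiv\Phi(x')\bmod\fn$.
\end{definition}

Fix a separable and an algebraic closure $\Ls\subseteq\overline\Lz$. Let $\Sigma$ be the set of embeddings $\sigma\colon\K\to\Ls$ for which $\Ls/\sigma(\K)$ is separable. It is empty if the characteristics differ. In characteristic $p$, fix $t\in\K\setminus\K^p$; an embedding into $\Ls$ belongs to $\Sigma$ exactly when the image of $t$ is not a $p$-th power. Hence every embedding $\K\to\overline\Lz$ has the form $x\mapsto\sigma(x)^{p^a}$ for unique $\sigma\in\Sigma$ and $a\in\Z$.

\begin{lemma}\label{Zar}
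If $\sigma_1,\dots,\sigma_r\in\Sigma$ are distinct, then the points $(\sigma_1(x),\dots,\sigma_r(x))$ with $x\in\K$ are Zariski dense in $\overline\Lz^{\,r}$.
\end{lemma}
\begin{proof}
Otherwise a nonzero additive polynomial vanishes on them, by a theorem of Artin \cite[VI, \S12]{Lang}. This is a linear relation among distinct embeddings $\K\to\overline\Lz$, which is impossible.
\end{proof}

\begin{definition}
An \emph{effective correspondence} from $\K$ to $\Lz$ is a finite formal sum $Z=\sum_{\sigma\in\Sigma}n_\sigma\sigma$ with $n_\sigma\in\Z_{\ge0}$ that is invariant under $\Gal(\Ls/\Lz)$. These form a countable monoid $\Cor(\K,\Lz)$, freely generated by the Galois orbits in $\Sigma$.
\end{definition}

For number fields, the orbits correspond to the field factors of $\K\otimes_\Q\Lz$. For function fields, they correspond to the irreducible curves on the product over $\Fz_p$ of the two curves that are finite and separable over both factors.

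Let $Z$ be the orbit of $\sigma$, and put $\K_\sigma=\sigma(\K)\Lz$. On adeles, let $F_Z$ be the inclusion from $\K$ to $\K_\sigma$ followed by the norm to $\Lz$. Let $\psi_Z$ be the transfer $\Gab_\K\to\Gab_{\K_\sigma}$ followed by the natural map to $\Gab_\Lz$. Since $\psi_Z\circ\rec=\rec\circ F_Z$, the formula $\Phi_Z[\alpha,\eta]=[\psi_Z(\alpha),F_Z(\eta)]$ defines a morphism. For general $Z$, define $F_Z$, $\psi_Z$, $\varphi_Z$ and $\Phi_Z$ by taking products. Then
\begin{equation}\label{FZ}
F_Z(x)=\prod_\sigma\sigma(x)^{n_\sigma}\qquad(x\in\K^*).
\end{equation}
An embedding $\iota\colon\K\to\Lz$ gives a morphism $\iota_*$, which acts on ideals by extension. For number fields $\iota_*=\Phi_\iota$. In characteristic $p$ we have $\iota=\sigma^{p^a}$ with $a\ge0$ and $\sigma(\K)\subseteq\Lz$, and $\iota_*=\Phi_{p^a\sigma}$.

\section{The main theorem}

\begin{theorem}\label{THM}
Let $\K$ and $\Lz$ be global fields. The dominant semiconjugacies $X_\K\to X_\Lz$ are the maps $\beta\Phi$ with $\beta\in\Gab_\Lz$ and $\Phi\in\Mor(\K,\Lz)$. The homomorphism
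\[
\Cor(\K,\Lz)\longrightarrow\Mor(\K,\Lz),\qquad Z\longmapsto\Phi_Z,
\]
is injective, and the following hold.
\begin{enumerate}
\item[(i)] It is bijective, unless $\K$ and $\Lz$ are function fields of the same characteristic.
\item[(ii)] If $\K$ and $\Lz$ are number fields, then for every dominant orbit map $\Phi$ there is a unique $Z\in\Cor(\K,\Lz)$ such that $\Phi(\alpha)=\Phi(1)\Phi_Z(\alpha)$ for all $\alpha\in\Gab_\K$.
\item[(iii)] If $\K$ and $\Lz$ are function fields of the same characteristic, then the $\Phi_Z$ are exactly the H\"older morphisms, and there are $2^{\aleph_0}$ other morphisms.
\item[(iv)] In all cases, the nontrivial morphisms that preserve coprimality are exactly the powers $\iota_*^{\,n}$, where $\iota\colon\K\to\Lz$ is a field embedding and $n\ge1$ is not divisible by the characteristic. The morphism determines $\iota$ and $n$.
\end{enumerate}
\end{theorem}

Call a morphism \emph{primitive} if it is not an $n$-th power in $\Mor(\K,\Lz)$ for any $n>1$ that is not divisible by the characteristic of $\K$.

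\begin{corollary}\label{COR}
Let $\K$ and $\Lz$ be global fields.
\begin{enumerate}
\item[(a)] The map $\iota\mapsto\iota_*$ is a bijection from the field embeddings $\K\to\Lz$ onto the primitive morphisms $X_\K\to X_\Lz$ that preserve coprimality.
\item[(b)] For number fields, the relative norm gives a bijection from the field embeddings $\Lz\to\K$ onto the morphisms $X_\K\to X_\Lz$ that preserve norms.
\item[(c)] If some orbit map $X_\K\to X_\Lz$ is bijective, then $\K\cong\Lz$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{CLMS}, orbits are required to map \emph{onto} orbits. So part (c) contains the reconstruction theorem of \cite{CLMS,CdSLMS} for dynamical systems, which we do not use. Part (b) fails for function fields; see Remark \ref{ell}.
\end{remark}

\begin{remark}
Dominance cannot be dropped: the constant map to $0\in\widehat\Z=X_\Q$ is equivariant for every homomorphism $I_\K\to I_\Q$. The equality in (ii) need not extend to $X_\K$, as the dominant orbit map $x\mapsto\fp^{\min(1,v_\fp(x))}x$ from $X_\K$ to itself shows.
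\end{remark}

The two opening assertions of the theorem follow from Lemma \ref{equiv} and Corollary \ref{det}. Parts (i) and (ii) follow from Propositions \ref{mixed} and \ref{NF}. Part (iii) combines Propositions \ref{Holder} and \ref{exotic}, and part (iv) is proved in Section \ref{sec:cop}.

\section{From orbit maps to homomorphisms of Galois groups}

\begin{lemma}\label{equiv}
An orbit map $\Phi$ is dominant if and only if $\Phi(1)\in\Gab_\Lz$. If $\Phi(1)=1$, then $\Phi$ restricts to a homomorphism $\psi\colon\Gab_\K\to\Gab_\Lz$, and
\[
\Phi(\alpha x)=\psi(\alpha)\Phi(x)\qquad(\alpha\in\Gab_\K,\ x\in X_\K).
\]
A semiconjugacy with $\Phi(1)=1$ is a morphism.
\end{lemma}
\begin{proof}
By density of ideals and compactness,
\begin{equation}\label{div}
\Phi(X_\K\,x)\subseteq X_\Lz\,\Phi(x)\qquad(x\in X_\K).
\end{equation}
Thus $X_\Lz\Phi(1)$ is the smallest closed invariant set containing the image. It is all of $X_\Lz$ exactly when $\Phi(1)$ is a unit.

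Suppose $\Phi(1)=1$, and let $\alpha\in\Gab_\K$. The elements $x$ and $\alpha x$ divide each other, so by \eqref{div} their images have the same valuations. In particular $\Phi(\alpha)$ is a unit. For $\fm\in I_\K$ we have $\Phi(\fm)\in I_\Lz$ and $\Phi(\fm\alpha)=\fn\Phi(\alpha)$ for some $\fn\in I_\Lz$. Comparing valuations gives $\fn=\Phi(\fm)$. By density, $\Phi(x\alpha)=\Phi(x)\Phi(\alpha)$ for all $x$. Finally, a semiconjugacy with $\Phi(1)=1$ agrees with $\varphi$ on $I_\K$, so it is multiplicative by density.
\end{proof}

Multiplying by a unit preserves orbit maps and semiconjugacies, so the first assertion of Theorem \ref{THM} follows.

\begin{notation}
For a set $T$ of primes, let $z_T=[e,\eta]$, where $\eta$ has component $0$ on $T$ and $1$ elsewhere. We abbreviate $z_{\{\fp\}}$ to $z_\fp$. For a finite set $T$ of primes of $\Lz$, put $G_T=\Gab_\Lz/\rec(\prod_{\fq\notin T}\cO_\fq^*)$. An ideal $\fn$ prime to $T$ has an Artin symbol $[\fn]\in G_T$. Every finite quotient of $\Gab_\Lz$ factors through some $G_T$.
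\end{notation}

\begin{lemma}\label{frob}
Let $\Phi$ be an orbit map with $\Phi(1)=1$. There are ideals $\fn_\fp\in I_\Lz$ with the following property. For each finite $T$ and almost all $\fp$, the ideal $\fn_\fp$ is prime to $T$, and
\[
\psi(\rec(a))=[\fn_\fp]^{v_\fp(a)}\ \text{ in }G_T\qquad(a\in\K_\fp^*).
\]
\end{lemma}
\begin{proof}
Put $w_\fp=\Phi(z_\fp)$ and choose $\fn_\fp$ with $\Phi(\fp z_\fp)=\fn_\fp w_\fp$. It suffices to consider $a$ of valuation $n\in\{0,1\}$. Then $\fp^nz_\fp=\rec(a)^{-1}z_\fp$, so Lemma \ref{equiv} gives
\begin{equation}\label{stab}
\fn_\fp^{\,n}\,w_\fp=\psi(\rec(a))^{-1}w_\fp .
\end{equation}
Let $Y\subseteq X_\Lz$ be the open submonoid on which all $v_\fq$ with $\fq\in T$ vanish. As $\fp$ leaves every finite set, $z_\fp$ tends to $1$. So $w_\fp\in Y$ for almost all $\fp$, and then $\fn_\fp\in Y$ by \eqref{stab}. The rule $[\beta,\xi]\mapsto\beta\prod_{\fq\in T}\rec(\xi_\fq)$ is a well-defined homomorphism $Y\to G_T$. It is the projection on $\Gab_\Lz$ and sends an ideal $\fn$ to $[\fn]^{-1}$. Apply it to \eqref{stab} and cancel the image of $w_\fp$.
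\end{proof}

\section{From morphisms to reciprocity homomorphisms}

This section extends the equivalence of (iii) and (iv) in \cite[Theorem 3.1]{CLMS} to morphisms. The use of idempotents is taken from \cite[Section 7]{CLMS}.

\begin{definition}
Let $\fq$ be a prime of $\Lz$. A homomorphism $f\colon J_\K\to\Lz_\fq^*$ is \emph{admissible} if
\[
f(a)=\prod_{\fp\in S}f_\fp(a_\fp),
\]
where $S$ is finite and each $f_\fp\colon\K_\fp^*\to\Lz_\fq^*$ is a continuous homomorphism with $v_\fq\circ f_\fp=n_\fp v_\fp$ and $n_\fp>0$. We call $S$ the \emph{support} and the $n_\fp$ the \emph{exponents}, putting $n_\fp=0$ outside $S$. Setting $f_\fp(0)=0$ extends $f$ continuously to $\prod_{\fp\in S}\K_\fp$.

A \emph{reciprocity homomorphism} is a family of admissible homomorphisms $F_\fq$, one for each $\fq$, with supports $S(\fq)$ and exponents $n_{\fq\fp}$, subject to two conditions. Each $\fp$ lies in only finitely many $S(\fq)$, and the resulting continuous homomorphism $F\colon J_\K\to J_\Lz$ maps $\K^+$ into the kernel of $\rec$.
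\end{definition}

By (A), such an $F$ determines a continuous homomorphism $\psi$ with $\psi\circ\rec=\rec\circ F$. Hence
\begin{equation}\label{PhiF}
\Phi[\alpha,\eta]=[\psi(\alpha),F(\eta)]
\end{equation}
is a morphism, with $\varphi((a))=(F(a))$. The $F_Z$ are examples.

\begin{proposition}\label{dict}
Every morphism has the form \eqref{PhiF} for a unique reciprocity homomorphism.
\end{proposition}
\begin{proof}
Put $n_{\fq\fp}=v_\fq(\varphi(\fp))$ and $S(\fq)=\{\fp:n_{\fq\fp}>0\}$. If $S(\fq)$ were infinite, it would have an accumulation point $x\in X_\K$. All valuations of $x$ would vanish, so $x$ would be a unit, while $v_\fq(\Phi(x))>0$. Thus $S(\fq)$ is finite, and by density
\begin{equation}\label{val}
v_\fq(\Phi(x))=\sum_{\fp\in S(\fq)}n_{\fq\fp}\,v_\fp(x)\qquad(x\in X_\K).
\end{equation}

If $[\beta,\xi]\in X_\Lz$ is idempotent, then $\beta=\rec(u)^{-1}$ and $\xi^2=u\xi$ for a unit $u$. So $[\beta,\xi]=[e,u^{-1}\xi]$ is one of the $z_T$. By \eqref{val} it follows that $\Phi(z_\fp)=z_T$, where $T$ is the finite set of primes dividing $\varphi(\fp)$. Similarly, the solutions of $xz_T=z_T$ are the elements $[e,\xi]$ with $\xi\in\prod_{\fq\in T}\cO_\fq$. By Lemma \ref{inj}, the element $[e,\xi]$ determines this $\xi$, and by compactness it does so continuously. Hence $\Phi$ induces a continuous monoid homomorphism $\cO_\fp\to\prod_{\fq\in T}\cO_\fq$. The local factors of $F$ at $\fp$ must be its components, which proves uniqueness.

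By \eqref{val}, these components do define admissible homomorphisms $F_\fq$. We have $\Phi[e,\eta]=[e,F(\eta)]$ when almost all components of $\eta$ are $1$, and hence for all $\eta$. This is \eqref{PhiF}, with $\psi$ the restriction of $\Phi$. For $a\in J_\K\cap\hO_\K$, the element $\Phi((a))=[\psi(\rec(a))^{-1},F(a)]$ is an ideal, so it equals $[\rec(F(a))^{-1},F(a)]$. No component of $F(a)$ is zero, and therefore $\psi(\rec(a))=\rec(F(a))$. This identity extends to $J_\K$ and shows that $\rec(F(\K^+))$ is trivial.
\end{proof}

\begin{corollary}\label{det}
A morphism is determined by $\psi$, and also by the divisors $(F(x))$ for $x\in\K^+$. The map $Z\mapsto\Phi_Z$ is injective. If $\Lz$ is $\Q$ or a function field, then $F(\K^+)\subseteq\Lz^*$, and every $S(\fq)$ is nonempty unless $\Phi$ is trivial.
\end{corollary}
\begin{proof}
By Lemma \ref{inj}, $\psi$ determines $F$ on each $\K_\fp^*$. By weak approximation, the divisors $(F(x))$ determine the $n_{\fq\fp}$, hence $\varphi$, hence $\Phi$. Next, $\Phi_Z$ determines $F_Z$, which determines $Z$ by \eqref{FZ} and Lemma \ref{Zar}. The inclusion $F(\K^+)\subseteq\Lz^*$ follows from (A). Given this, if some $S(\fq)$ is empty, then $F(x)=1$ for all $x\in\K^+$, and $\Phi$ is trivial.
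\end{proof}

\begin{proposition}\label{mixed}
If $\K$ and $\Lz$ have different characteristics, then every morphism is trivial.
\end{proposition}
\begin{proof}
If $\Lz$ is a number field, we compose with the norm and assume $\Lz=\Q$. There is a prime $\fq$ whose residue characteristic differs from that of each prime in $S(\fq)$. This is clear if $\K$ is a function field. If $\K$ is a number field, it holds because finitely many primes of $\K$ lie over the characteristic of $\Lz$, each in finitely many $S(\fq)$.

For this $\fq$, the kernel of $F_\fq$ is open. So there is an ideal $\ff$ such that $F(x)=1$ for all $x\in\K^+$ with $x\equiv1\bmod\ff$. On divisors prime to $\ff$, the map $\varphi$ therefore factors through a ray class group, which is finitely generated. Hence only finitely many primes of $\Lz$ occur in the image of $\varphi$. Some $S(\fq')$ is then empty, and Corollary \ref{det} applies.
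\end{proof}

\section{From homomorphisms of Galois groups to correspondences}

In this section $\K$ and $\Lz$ are number fields. We need the fact that rational $\ell$-adic characters are locally algebraic, in the following form.

\begin{theorem}[Waldschmidt \cite{Wald}, Henniart \cite{Henniart}]\label{WH}
Let $\rho\colon\Gab_\K\to\Z_\ell^*$ be a continuous character which, at almost all $\fp$, is unramified with $\rho(\Frob_\fp)\in\Q$. Then there are an ideal $\ff$, divisible by the exceptional primes, and integers $m_\sigma$, such that $\rho$ sends the Artin symbol of $(x)$ to $\prod_{\sigma\colon\K\to\overline\Q}\sigma(x)^{m_\sigma}$ whenever $x\in\K^+$ and $x\equiv1\bmod\ff$.
\end{theorem}

\begin{notation}
Embed $\K$ and $\Lz$ in a finite Galois extension $\M$ of $\Q$. For $\K\subseteq\K'\subseteq\M$ and $Z'=\sum n_\sigma\sigma\in\Cor(\K',\Lz)$ we have
\begin{equation}\label{ideals}
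\varphi_{Z'}(\fa)\cO_\M=\prod_\sigma\big(\sigma(\fa)\cO_\M\big)^{n_\sigma}.
\end{equation}
The natural map $r_{\K'}\colon\Gab_{\K'}\to\Gab_\K$ corresponds to the norm and has open image. For $Z\in\Cor(\K,\Lz)$, define $Z_{\K'}\in\Cor(\K',\Lz)$ by giving each embedding of $\K'$ the coefficient of its restriction to $\K$. Then $\psi_{Z_{\K'}}=\psi_Z\circ r_{\K'}$ and $\varphi_{Z_{\K'}}=\varphi_Z\circ N_{\K'/\K}$.

For homomorphisms into $\Gab_\Lz$, write $\psi_1\approx\psi_2$ if $\psi_1/\psi_2$ has finite image.
\end{notation}

\begin{lemma}\label{approx}
If $\psi_{Z_1}\approx\psi_{Z_2}$, then $Z_1=Z_2$.
\end{lemma}
\begin{proof}
For some $m\ge1$ we have $\psi_{mZ_1}=\psi_{mZ_2}$. Now use Corollary \ref{det}.
\end{proof}

\begin{proposition}\label{NF}
If $\Phi$ is an orbit map with $\Phi(1)=1$, then $\psi=\psi_Z$ for a unique $Z\in\Cor(\K,\Lz)$. If $\Phi$ is a morphism, then $\Phi=\Phi_Z$.
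\end{proposition}
\begin{proof}
By Corollary \ref{det}, only the existence of $Z$ needs proof. Let the $\fn_\fp$ be as in Lemma \ref{frob}.

We first compute their norms. Let $\rho$ be the composite of $\psi$ with the $\ell$-adic cyclotomic character of $\Lz$, for some $\ell$. Taking for $T$ the primes above $\ell$, we see that at almost all $\fp$ the character $\rho$ is unramified with $\rho(\Frob_\fp)=N\fn_\fp$. Let $\ff$ and $m_\sigma$ be as in Theorem \ref{WH}. For $\fp\nmid\ff$, write $\fp^h=(x)$ with $h\ge1$, $x\in\K^+$ and $x\equiv1\bmod\ff$. Then $(N\fn_\fp)^h=\prod\sigma(x)^{m_\sigma}$. Taking the norm from $\M$ to $\Q$ gives
\begin{equation}\label{norm}
N\fn_\fp=(N\fp)^\kappa,\qquad\kappa=\frac{1}{[\K:\Q]}\sum_\sigma m_\sigma .
\end{equation}

Consider the primes $\fp\nmid\ff$ whose norm is a prime number $p$ unramified in $\M$. They have Dirichlet density one. For each of them choose a prime $\fP$ of $\M$ above $\fp$. Let $\K'$ be its decomposition field over $\Q$, and let $\fp'=\fP\cap\K'$. Then $\K\subseteq\K'$, $N_{\K'/\K}\,\fp'=\fp$ and $\fp'\cO_\M=\fP$. The map $\sigma\mapsto\sigma(\fp')\cO_\M$ is a Galois equivariant bijection from the embeddings of $\K'$ onto the primes of $\M$ above $p$. By \eqref{norm}, the $\Gal(\M/\Lz)$-invariant ideal $\fn_\fp\cO_\M$ is a product of these primes with exponents at most $\kappa$. So by \eqref{ideals},
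\[
\fn_\fp=\varphi_{Z'}(\fp')
\]
for some $Z'\in\Cor(\K',\Lz)$ with coefficients at most $\kappa$. Call $(\K',Z')$ the \emph{type} of $\fp$. There are finitely many types. Call a type \emph{frequent} if the primes of that type have positive upper Dirichlet density. The primes of frequent type then have density one.

We claim that
\begin{equation}\label{freq}
\psi\circ r_{\K'}\approx\psi_{Z'}\quad\text{for every frequent type }(\K',Z').
\end{equation}
Let $\delta>0$ be the upper density of the type. The map $\fp\mapsto\fp'$ is injective and preserves norms, so the associated primes $\fp'$ have upper density $\delta$ in $\K'$. Compose $(\psi\circ r_{\K'})/\psi_{Z'}$ with any finite quotient of $\Gab_\Lz$. By Lemma \ref{frob}, the composite kills $\Frob_{\fp'}$ for almost all of these primes. By Chebotarev's theorem its image has at most $1/\delta$ elements. This bound does not depend on the quotient, which proves \eqref{freq}.

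The primes over completely split $p$ provide a frequent type $(\M,Z_1)$. An element $g\in\Gal(\M/\K)$ induces an automorphism $g_*$ of $\Gab_\M$ with $r_\M\circ g_*=r_\M$ and $\psi_{Z_1}\circ g_*=\psi_{Z_1\circ g}$. By \eqref{freq} and Lemma \ref{approx}, $Z_1\circ g=Z_1$. So $Z_1=Z_\M$ for some $Z\in\Cor(\K,\Lz)$. Since $r_\M$ has open image, $\psi\approx\psi_Z$.

Now let $(\K',Z')$ be any frequent type. Then $\psi_{Z'}\approx\psi_Z\circ r_{\K'}$, so $Z'=Z_{\K'}$. Thus $\fn_\fp=\varphi_Z(\fp)$ for all $\fp$ of frequent type. In each finite quotient of $\Gab_\Lz$, the maps $\psi$ and $\psi_Z$ therefore agree on the Frobenius elements of a set of primes of density one. Hence $\psi=\psi_Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}(b)]
If $Z$ is the orbit of $\sigma$, then $N\varphi_Z(\fa)=(N\fa)^{[\K_\sigma:\sigma(\K)]}$. So for general $Z$, the morphism $\Phi_Z$ preserves norms exactly when $Z$ is a single orbit, with coefficient one, of some $\sigma$ with $\Lz\subseteq\sigma(\K)$. Such orbits correspond bijectively to the embeddings $\sigma^{-1}|_\Lz\colon\Lz\to\K$, and $\Phi_Z$ is then the relative norm.
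\end{proof}

\section{From H\"older continuity to correspondences}

In this section $\K$ and $\Lz$ are function fields of characteristic $p$. Given $y_1,\dots,y_s$ and a subset $B\subseteq\{1,\dots,s\}$, put $y_B=\sum_{i\in B}y_i$. The $s$-fold difference of a function $f$ is
\[
\Delta_{y_1,\dots,y_s}f(x)=\sum_B(-1)^{s-|B|}f(x+y_B).
\]

\begin{lemma}\label{diff}
Let $\fR$ be the Jacobson radical of a finite product of rings $\cO_\fp$, and let $c\ge1$ be an integer. Let $f\colon1+\fR\to\Lz_\fq^*$ be a homomorphism with $f(1+\fR^{cn})\subseteq1+\fq^n\cO_\fq$ for all $n\ge1$. Then
\[
v_\fq\big(\Delta_{y_1,\dots,y_s}f(1)\big)\ge sn\qquad(n\ge1,\ y_1,\dots,y_s\in\fR^{cn}).
\]
\end{lemma}
\begin{proof}
For $B\ne\emptyset$ let $w_B=\prod_{C\subseteq B}(1+y_C)^{(-1)^{|B|-|C|}}$. As a power series in the $y_i$ over $\Z$, it becomes $1$ when any $y_i$ with $i\in B$ is set to zero. So $w_B-1$ is divisible by $\prod_{i\in B}y_i$, and $f(w_B)=1+b_B$ with $v_\fq(b_B)\ge|B|n$. By M\"obius inversion,
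\[
f(1+y_B)=\prod_{\emptyset\ne C\subseteq B}(1+b_C).
\]
Expand these products in the alternating sum over $B$. A term $b_{C_1}\cdots b_{C_r}$ occurs once for each $B$ containing all the $C_j$. It therefore cancels unless the $C_j$ cover $\{1,\dots,s\}$, and in that case its valuation is at least $sn$.
\end{proof}

\begin{proposition}\label{Holder}
A morphism is H\"older if and only if it is of the form $\Phi_Z$.
\end{proposition}
\begin{proof}
Let $Z$ be the orbit of $\sigma$. Given $\fn\in I_\Lz$, extend it to $\K_\sigma$ and let $\fm$ be its norm to $\K$. Then $N\fm=(N\fn)^{[\K_\sigma:\Lz]}$, and $\fn$ divides $\fm$ in $I_{\K_\sigma}$. So $\eta\equiv\eta'\bmod\fm$ implies $F_Z(\eta)\equiv F_Z(\eta')\bmod\fn$. Products of H\"older morphisms are H\"older, so every $\Phi_Z$ is H\"older.

Conversely, let $\Phi$ be H\"older and nontrivial. Put $F(0)=0$. By Corollary \ref{det}, we obtain a multiplicative map $F\colon\K\to\Lz$ which, for each $\fq$, is the restriction of the continuous map $F_\fq\colon\prod_{\fp\in S(\fq)}\K_\fp\to\Lz_\fq$. Fix $\fq$, and let $\fR$ be the radical of $A=\prod_{\fp\in S(\fq)}\cO_\fp$.

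The H\"older condition for $\fn=\fq^n$ provides an integer $c\geq1$ such that $[e,F(u)]\equiv[e,1]\bmod\fq^n$ for all $n\ge1$ and $u\in1+\fR^{cn}$. The kernel of $\rec$ on $\hO_\Lz^*$ is $k_\Lz^*$, so $F_\fq(u)$ is congruent to a constant modulo $\fq^n$. This constant is $1$, because $1+\fR$ is a pro-$p$ group. Hence Lemma \ref{diff} applies to $F_\fq$.

Choose $z\in\K^*\cap\fR^c$, with pole divisor $\fd$, and choose $s>\deg\varphi(\fd)$. Let $y_1,\dots,y_s\in\K$ be arbitrary. Let $\fb$ be a common multiple of their pole divisors, and choose $n_0$ with $z^{n_0}y_i\in A$ for all $i$. For $n>n_0$ consider
\[
D_n=\Delta_{z^ny_1,\dots,z^ny_s}F(1)\in\Lz .
\]
Its poles are bounded by $\varphi(\fd^n\fb)$, since $\varphi$ maps ideals to ideals. On the other hand $v_\fq(D_n)\ge s(n-n_0)$ by Lemma \ref{diff}. By the choice of $s$, this forces $D_n=0$ for large $n$.

Now take a prime $\fq'$ such that $z$ is a unit at all primes of $S(\fq')$; almost every $\fq'$ will do. At these primes $z^{m!}\to1$. By continuity of $F_{\fq'}$, we get $\Delta_{y_1,\dots,y_s}F(1)=0$. Multiplying by $F(x)$ and rescaling the $y_i$ gives $\Delta_{y_1,\dots,y_s}F(x)=0$ for $x\ne0$, and the case $x=0$ follows by continuity. Since $s$ does not depend on the $y_i$, the map $F$ is polynomial in the sense of Eilenberg and Mac Lane.

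By \cite[Proposition 10.1]{DTV}, a nonconstant multiplicative polynomial map from a commutative ring to a field is a product of ring homomorphisms into a finite extension of that field. Hence
\[
F(x)=\prod_{\sigma\in\Sigma}\sigma(x)^{n_\sigma}\qquad(x\in\K^*),
\]
with nonnegative $n_\sigma\in\Z[1/p]$, almost all zero. By Lemma \ref{Zar} the $n_\sigma$ are unique, so they are Galois invariant.

Let $p^a$ be their least common denominator, put $m_\sigma=p^an_\sigma$, and suppose $a\ge1$. Choose $t\in\K\setminus\K^p$ and a derivation $\partial$ of $\Ls$ whose kernel is $(\Ls)^p$. The logarithmic derivative of $F(t+y^p)^{p^a}$ vanishes, so
\[
\sum_\sigma\frac{m_\sigma\,\partial(\sigma(t))}{\sigma(t)+\sigma(y)^p}=0\qquad(y\in\K).
\]
By Lemma \ref{Zar}, this remains true with independent variables in place of the $\sigma(y)$. Thus every numerator is zero. As $\partial(\sigma(t))\ne0$, all $m_\sigma$ are divisible by $p$, a contradiction. So $Z=\sum n_\sigma\sigma$ is an effective correspondence, and $\Phi=\Phi_Z$ by Corollary \ref{det}.
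\end{proof}

\section{From coprimality to field embeddings}\label{sec:cop}

We prove Theorem \ref{THM}(iv). The morphisms $\iota_*^{\,n}$ preserve coprimality. In characteristic $p$, factors $p$ of $n$ can be absorbed into $\iota$. Uniqueness of $\iota$ and $n$ follows from the injectivity of $Z\mapsto\Phi_Z$. It remains to show that a nontrivial morphism $\Phi$ preserving coprimality is a power of some $\iota_*$. The hypothesis says that each $S(\fq)$ has at most one element. By Proposition \ref{mixed}, the characteristics agree.

For number fields, $\Phi=\Phi_Z$ by Proposition \ref{NF}. Let $\fP$ be a prime of $\M$ that is completely split over $\Q$, and let $\fq=\fP\cap\Lz$. By \eqref{ideals}, $S(\fq)$ consists of the primes $\sigma^{-1}(\fP)$ with $n_\sigma>0$, and these are distinct. So $Z=n\sigma$ for a single $\sigma$, and Galois invariance gives $\sigma(\K)\subseteq\Lz$.

Now let $\K$ and $\Lz$ be function fields of characteristic $p$. By Corollary \ref{det}, $S(\fq)=\{\pi(\fq)\}$ for a map $\pi$ on primes with finite fibres. By the same corollary, it suffices to find an embedding $\iota$ and an integer $d\geq1$ such that $F(x)/\iota(x)^d$ is constant for each $x\in\K^*$.

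Let $\Lz_0$ be the subfield of $\Lz$ generated by $F(\K^*)$. It is a global field. As $\K^*$ is dense in $\K_{\pi(\fq)}^*$, each $F_\fq$ takes values in the closure of $\Lz_0$ in $\Lz_\fq$. Choosing one $\fq$ over each prime of $\Lz_0$, we obtain a reciprocity homomorphism to $\Lz_0$ with one-element supports and the same restriction to $\K^*$. So we may assume that $F(\K^*)$ generates $\Lz$.

The map $\varphi$ sends principal divisors to principal divisors, and the group of divisor classes of degree zero is finite. Hence $N\varphi(\fa)=(N\fa)^d$ for a constant $d>0$, and $\pi$ is surjective. Also, $F_\fq$ maps principal units to principal units, since these form pro-$p$ groups. Call a prime $\fp$ of $\K$ \emph{good} if $\pi^{-1}(\fp)$ consists of one prime $\fq$ and $N\fq=N\fp$. In that case $\varphi(\fp)=\fq^d$.

\begin{lemma}\label{good}
The constant fields of $\K$ and $\Lz$ have the same order $q$, and $d$ is an integer. For fixed $\ff\in I_\K$, every ray class modulo $\ff$ of sufficiently large degree contains at least two good primes.
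\end{lemma}
\begin{proof}
Write $\Lz=\Fz_p(F(x_1),\dots,F(x_r))$. The ring generated by the $F(x_i)$ is normal away from finitely many primes. So for almost all $\fq$, the $F(x_i)$ are units at $\fq$ whose residues generate $k(\fq)$. For such $\fq$ and $\fp=\pi(\fq)$, the $x_i^{N\fp-1}$ are principal units at $\fp$, so $F(x_i)^{N\fp-1}\equiv1\bmod\fq$. Thus $k(\fq)$ embeds in $k(\fp)$.

Put $q=\#k_\K$. Since $\K$ has primes of every large degree, it follows that $q=(\#k_\Lz)^s$ for an integer $s$. By (C), $\K$ has $q^n/n+O(q^{n/2})$ primes of norm $q^n$. For large $n$, each of their preimages has norm either $q^n$ or at most $q^{n/2}$. The field $\Lz$ has $q^n/(sn)+O(q^{n/2})$ primes of the first kind and $O(q^{n/2})$ of the second. As $\pi$ is surjective, $s=1$, and all but $O(q^{n/2})$ primes of $\K$ of degree $n$ are good. The remaining assertions follow from this and (C).
\end{proof}

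\begin{lemma}\label{root}
Every element of $F(\K^*)$ is a $d$-th power in $\Lz$. Moreover $\varphi=\gamma^d$ for a homomorphism $\gamma\colon I_\K\to I_\Lz$ that preserves degrees and coprimality.
\end{lemma}
\begin{proof}
Let $V$ be an open subgroup of $\hO_\Lz^*$, and $U$ a congruence subgroup of $\hO_\K^*$ with $F(U)\subseteq V$. Since $V$ contains almost all $\cO_\fq^*$, the map $F$ sends uniformizers at good primes of large degree into $J_\Lz^dV$. By Lemma \ref{good}, these uniformizers generate $J_\K/\K^*U$. Hence $F(J_\K)\subseteq\Lz^*J_\Lz^dV$ for every $V$. The group $\Lz^*J_\Lz^d$ is closed, because $J_\Lz/\Lz^*$ is the product of $\Z$ and a compact group. Therefore $F(J_\K)\subseteq\Lz^*J_\Lz^d$.

For $a\in\K_\fp^*$, write $F(a)=yb^d$ with $y\in\Lz^*$. Almost all components of $F(a)$ are $1$, so $y$ is a $d$-th power by (B). Thus all values of all $F_\fq$ are $d$-th powers. This gives the second assertion, and the first follows from (B).
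\end{proof}

\begin{lemma}\label{add}
For each $x\in\K\setminus\{0,1\}$ there is $g\in\Lz$ with $g^d=F(x)$ and $(1-g)^d=F(1-x)$.
\end{lemma}
\begin{proof}
Let $\mu$ be the group of $d$-th roots of unity in $k_\Lz$, and let $r$ be the degree over $k_\Lz$ of the splitting field of $X^d-1$. Call a good prime \emph{very good} if its degree is prime to $r$. If $\fq$ is its preimage, then every $d$-th root of unity in $k(\fq)$ belongs to $\mu$.

Suppose first that $(1-x)=\fp\fa^{-1}$, with $\fp=\pi(\fq)$ very good and $\fa\ne\fp$ a prime. Then $F(x)\equiv1\bmod\fq$, so $F(x)$ has a $d$-th root $g\in\Lz$ with $g\equiv1\bmod\fq$. The pole divisor of $g$ is $\gamma(\fa)$, which has the same degree as $\fq$. Hence $(1-g)=\fq\,\gamma(\fa)^{-1}$, and $(1-g)^d/F(1-x)$ is constant. Evaluation at a prime that $\pi$ maps to a zero of $x$ shows that the constant is $1$.

Now let $x$ be arbitrary, and fix $d$-th roots $g_0$ of $F(x)$ and $h_0$ of $F(1-x)$ in $\Lz$. Let $\fp_0=\pi(\fq_0)$ be a very good prime at which $x$ and $1-x$ are units. Choose a prime $\fa$ of large degree prime to $r$. By Lemma \ref{good}, the ray class of $(1-x)\fa$ modulo $\fp_0$ contains a good prime $\fp\ne\fa$, which is then very good. Thus there is $x'\equiv x\bmod\fp_0$ with $(1-x')=\fp\fa^{-1}$. Let $g'$ be the element that the first case provides for $x'$. Modulo $\fq_0$ we have $g'^d\equiv g_0^d$ and $(1-g')^d\equiv h_0^d$. Therefore
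\[
\zeta g_0+\zeta'h_0\equiv1\bmod\fq_0\quad\text{for some }\zeta,\zeta'\in\mu .
\]
One pair $(\zeta,\zeta')$ occurs for infinitely many $\fq_0$. For this pair the congruence is an equality, and $g=\zeta g_0$ is as required.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{THM}(iv)]
Sending $x$ to a $d$-th root of $F(x)$ defines a homomorphism $\theta\colon\K^*/k_\K^*\to\Lz^*/k_\Lz^*$. It is injective because $\gamma$ is injective on divisors. View source and target as projective spaces over the constant fields. By Lemma \ref{add} and multiplicativity, $\theta$ maps each line into a line. All lines have $q+1$ points, so $\theta$ is a collineation onto a projective subspace.

By the fundamental theorem of projective geometry, which holds in every dimension at least two, finite or not \cite[Chapter III]{Baer}, $\theta$ is induced by an injective semilinear map $\iota\colon\K\to\Lz$, unique up to a scalar. Normalize it by $\iota(1)=1$. For $x\ne0$, the semilinear map $y\mapsto\iota(xy)/\iota(x)$ also induces $\theta$ and sends $1$ to $1$, so it equals $\iota$. Thus $\iota$ is a field embedding, and $F(x)/\iota(x)^d$ is constant for each $x$.
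\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}(a) and (c)]
Part (a) follows from Theorem \ref{THM}(iv), since any root of a morphism that preserves coprimality also preserves coprimality.

For (c), a bijective orbit map $\Phi$ is dominant, so we may assume $\Phi(1)=1$. By injectivity, $\Phi(\fp)$ is a nontrivial ideal for each $\fp$. By \eqref{div}, $\Phi$ then maps non-units to non-units, so $\psi$ is bijective. By Lemma \ref{equiv}, $\psi$ maps the stabilizer of $x$ in $\Gab_\K$ onto that of $\Phi(x)$.

The stabilizer of $[\alpha,\eta]$ is $\rec(\prod_{\eta_\fp=0}\cO_\fp^*)$. By Lemma \ref{inj}, the groups $\rec(\cO_\fp^*)$ intersect pairwise trivially, so they are the minimal nontrivial stabilizers. We obtain a bijection $\fp\mapsto\fq$ of primes with $\psi(\rec(\cO_\fp^*))=\rec(\cO_\fq^*)$, and $w_\fp=\Phi(z_\fp)$ has infinite valuation at $\fq$ only. By \eqref{stab}, $\fn_\fp=\fq^m$ for some $m$. Here $m>0$, because $\fp z_\fp\ne z_\fp$ by Lemma \ref{inj}. For uniformizers $\varpi_\fp$ and $\varpi_\fq$, equation \eqref{stab} now says that $\psi(\rec(\varpi_\fp))\in\rec(\varpi_\fq^m\cO_\fq^*)$.

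By Lemma \ref{inj}, $\psi$ thus induces continuous homomorphisms $\K_\fp^*\to\Lz_\fq^*$. They form a reciprocity homomorphism with $S(\fq)=\{\fp\}$. Theorem \ref{THM}(iv) gives an embedding $\iota\colon\K\to\Lz$ for which exactly one prime of $\Lz$ lies over each prime of $\K$. By Chebotarev's theorem, $\Lz/\iota(\K)$ has separable degree one. So $\Lz$ is $\iota(\K)$ or, in characteristic $p$, some $\iota(\K)^{1/p^a}$. In both cases $\Lz\cong\K$.
\end{proof}

\section{Morphisms that are not correspondences}

Let $\K$ and $\Lz$ again be function fields of characteristic $p$. Every morphism respects linear equivalence $\sim$ of divisors. The next result says that every nontrivial homomorphism of ideals with this property can be approximated by morphisms.

\begin{proposition}\label{exotic}
Let $\varphi_0\colon I_\K\to I_\Lz$ be a nontrivial monoid homomorphism that respects linear equivalence, and let $S_0$ be a finite set of primes of $\K$. There are $2^{\aleph_0}$ morphisms with $\varphi(\fp)=\varphi_0(\fp)$ for $\fp\in S_0$ and $\varphi(\fp)\sim\varphi_0(\fp)$ for all $\fp$.
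\end{proposition}

One can always take $\varphi_0(\fa)=\fb^{\deg\fa}$ for a prime $\fb$ of $\Lz$. Since $\Cor(\K,\Lz)$ is countable and a morphism is determined by $\varphi$, the proposition completes the proof of Theorem \ref{THM}(iii).

We need an extension lemma. Its first part is a form of the local independence of global elements studied by Kisilevsky \cite{Kis}, and is the step that fails for number fields.

\begin{lemma}\label{ext}
Let $S$ be a finite set of primes of $\K$, and $\Gamma$ the group of $S$-units.
\begin{enumerate}
\item[(a)] For any prime $\fr$, every homomorphism from $\Gamma$ to an abelian pro-$p$ group extends to a continuous homomorphism on $\K_\fr^*$.
\item[(b)] Every homomorphism from $\Gamma$ to a cyclic group of order $m$ prime to $p$ factors through $\Gamma\to\prod_{\fr\in R}k(\fr)^*$, for some nonempty finite set $R$ of primes outside $S$.
\end{enumerate}
\end{lemma}
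\begin{proof}
(a) Write $\Gamma=k_\K^*\times x_1^\Z\times\dots\times x_s^\Z$. The $x_i$ are independent modulo $p$-th powers in $\K^*$, hence also in $\K_\fr^*$, since $\K\cap\K_\fr^p=\K^p$. Now $\K_\fr^*\cong k(\fr)^*\times\Z\times\Z_p^{\mathbb N}$. So some $s$ coordinates of the $x_i$ in $\Z\times\Z_p^{\mathbb N}$ form a matrix in $\mathrm{GL}_s(\Z_p)$. This gives a continuous homomorphism $\K_\fr^*\to\Z_p^s$ sending the $x_i$ to the standard basis. The given homomorphism is trivial on $k_\K^*$, so it factors through this one.

(b) By Hensel's lemma and (B), an element of $\Gamma$ that is an $m$-th power in $k(\fr)$ for all $\fr\notin S$ lies in $\Gamma^m$. So the finite group $\Gamma/\Gamma^m$ embeds in $\prod_{\fr\in R}k(\fr)^*/k(\fr)^{*m}$ for a suitable $R$. The claim follows because $\Z/m\Z$ is injective as a module over itself.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exotic}]
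We have $\deg\varphi_0(\fa)=d\deg\fa$ for some $d>0$. Let $g$ be the genus of $\Lz$, and list its primes as $\fq_1,\fq_2,\dots$. We construct increasing finite sets $S_i$ of primes of $\K$, with groups of $S_i$-units $\Gamma_i$, such that the following hold at stage $i$.
\begin{enumerate}
\item[(S1)] Ideals $\varphi(\fp)\sim\varphi_0(\fp)$ are defined for $\fp\in S_i$, together with a homomorphism $F\colon\Gamma_i\to\Lz^*$ such that $(F(x))=\varphi((x))$.
\item[(S2)] For each $j\le i$, an admissible homomorphism $f_j\colon J_\K\to\Lz_{\fq_j}^*$ is defined that agrees with $F$ on $\Gamma_i$. Its support is a nonempty subset of $S_i$, and its exponent at each $\fp\in S_i$ is $v_{\fq_j}(\varphi(\fp))$.
\item[(S3)] Every prime $\fp\notin S_i$ satisfies $d\deg\fp\ge(i+2)\deg(\fq_1\cdots\fq_{i+1})+2g$.
\end{enumerate}
The values of $\varphi$ and $F$ never change once defined, while the $f_j$ are corrected at each stage.

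Enlarge $S_0$ so that it generates the divisor class group and satisfies (S3), and put $\varphi=\varphi_0$ on $S_0$. Let $F$ be trivial on $k_\K^*$. On a basis of a complement of $k_\K^*$ in $\Gamma_0$, choose values with the required divisors. This is stage $0$. Suppose now that stage $i-1$ is complete.

\emph{A new prime of $\Lz$.} Put $\fq=\fq_i$ and write $\Lz_\fq^*=\varpi^\Z\times k(\fq)^*\times(1+\fq\cO_\fq)$. Consider the three components of $F$ on $\Gamma_{i-1}$. By Lemma \ref{ext}(b), the second extends to a continuous homomorphism $f'\colon\prod_{\fr\in R}\K_\fr^*\to k(\fq)^*$, with $R$ nonempty and disjoint from $S_{i-1}$. By Lemma \ref{ext}(a), the third extends to a continuous homomorphism $f''\colon\K_\fr^*\to1+\fq\cO_\fq$ for one $\fr\in R$. Regard both as functions on $J_\K$, and put
\[
f_i(a)=\varpi^{\nu(a)}f'(a)f''(a),\qquad\nu(a)=\sum_{\fp\in S_{i-1}}v_\fq(\varphi(\fp))\,v_\fp(a)+\sum_{\fr\in R}v_\fr(a).
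\]
This homomorphism is admissible and agrees with $F$ on $\Gamma_{i-1}$.

\emph{New primes of $\K$.} Choose $S_i\supseteq S_{i-1}\cup R$ satisfying (S3). For each $\fp\in S_i\setminus S_{i-1}$, choose $x_\fp\in\K^*$ with $(x_\fp)=\fp\fa^{-1}$, where $\fa$ is a divisor supported on $S_0$. The $x_\fp$ form a basis of a complement of $\Gamma_{i-1}$ in $\Gamma_i$. We look for $y$ in the Riemann--Roch space of $\varphi(\fa)$ such that
\begin{equation}\label{RR}
y/f_j(x_\fp)\in1+\fq_j^{\,i}\cO_{\fq_j}\qquad(1\le j\le i).
\end{equation}
Let $\epsilon_j\in\{0,1\}$ be the exponent of $f_j$ at $\fp$. Then $v_{\fq_j}(f_j(x_\fp))=\epsilon_j-v_{\fq_j}(\varphi(\fa))$. So \eqref{RR} prescribes the restriction of $y$, as a section of the line bundle of $\varphi(\fa)$, to the effective divisor $\fn=\prod_j\fq_j^{\,i+\epsilon_j}$. By (S3) at stage $i-1$,
\[
\deg\varphi(\fa)=d\deg\fp\ge\deg\fn+2g .
\]
By Riemann--Roch the restriction map is surjective with nonzero kernel, so there are at least two solutions $y$. The quotient of two solutions is congruent to $1$ modulo $\fq_1$, so distinct solutions have distinct divisors. Choose a solution, and put
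\[
F(x_\fp)=y,\qquad\varphi(\fp)=(y)\,\varphi(\fa).
\]
Then $\varphi(\fp)$ is an ideal with $v_{\fq_j}(\varphi(\fp))=\epsilon_j$ and $\varphi(\fp)\sim\varphi_0(\fa)\sim\varphi_0(\fp)$.

\emph{Correction.} For $j\le i$, the quotient $F/f_j$ is now a homomorphism from $\Gamma_i$ to the pro-$p$ group $1+\fq_j^{\,i}\cO_{\fq_j}$. Extend it by Lemma \ref{ext}(a) to $\K_\fr^*$, for some $\fr$ in the support of $f_j$, and multiply $f_j$ by this extension. The support and exponents do not change, and stage $i$ is complete.

By (S3), the $S_i$ exhaust the primes, so $F$ is defined on all of $\K^*$. The correction of $f_j$ at stage $i$ takes values in $1+\fq_j^{\,i}\cO_{\fq_j}$. Hence the product of the corrections converges uniformly. The limit of the $f_j$ is an admissible homomorphism $F_{\fq_j}$ that agrees with $F$ on $\K^*$ and has exponent $v_{\fq_j}(\varphi(\fp))$ at every $\fp$. So the $F_{\fq_j}$ form a reciprocity homomorphism, whose morphism restricts to $\varphi$. At each stage we had at least two choices for some $\varphi(\fp)$, and we obtain $2^{\aleph_0}$ distinct morphisms.
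\end{proof}

\begin{remark}\label{ell}
Let $\K=\Fz_q(t)$, let $\Lz$ be the function field of an elliptic curve over $\Fz_q$, and let $\fb$ be its origin. Proposition \ref{exotic} with $\varphi_0(\fa)=\fb^{\deg\fa}$ gives $2^{\aleph_0}$ morphisms $X_\K\to X_\Lz$ that preserve norms. By L\"uroth's theorem, $\Lz$ does not embed in $\K$. Thus Corollary \ref{COR}(b) fails for function fields even as a criterion for the existence of an embedding.
\end{remark}

\end{document}
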